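\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\spe}{sp}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Aind}{\mathcal A_3^{\mathrm{ind}}}
\newcommand{\Ahyp}{\mathcal A_3^{\mathrm{hyp}}}
\newcommand{\Anh}{\mathcal A_3^{\mathrm{nh}}}
\newcommand{\Mnh}{\mathcal M_3^{\mathrm{nh}}}
\newcommand{\Abar}{\overline{\mathcal A}}
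\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The integral Chow rings of $\mathcal A_3$ and $\mathcal M_3$ over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral Chow rings of the moduli stacks $\A_3$ of principally polarized abelian threefolds and $\M_3$ of smooth genus-three curves over an arbitrary field. Bishop's presentation over $\C$ remains valid for $\A_3$ exactly when the characteristic is not $2$, $3$, $5$ or $7$, and for $\M_3$ exactly when it is not $2$, $3$ or $7$. In the remaining characteristics the generators are unchanged, and we find all of the additional relations.
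\end{abstract}

\maketitle

\section{Introduction}

Bishop \cite{Bis} recently computed the integral Chow rings of $\A_3$ and $\M_3$ over $\C$. That work follows integral computations in genus two \cite{Vis,Lar,HJL}, for hyperelliptic curves \cite{DL} and for plane quartics \cite{DLFV}. It also follows van der Geer's rational computation for $\A_3$ \cite{vdG}, and Pernice's computation for $\overline\M_3$ with $6$ inverted \cite{Per}. Bishop and Zeng \cite{BZ} have since found the orders of all powers of $\la_g$ on $\A_g$ over every field, and on $\M_g$ in characteristic zero. Their answer depends on the characteristic, so the complex presentation of $\CH(\A_3)$ cannot hold over every field.

Here we determine the whole of both rings over every field, with no prime inverted.

\subsection{Main results}

Let $\la_i=c_i(\E)$ be the Chern classes of the Hodge bundle, and let $t$ be the Hodge class of $\A_1$. Let $m:\A_1\times\A_2\to\A_3$ be the product map and $A_{1,1,1}\subseteq\A_3$ the locus of products of three elliptic curves. Put
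$$
\alpha=m_*1,\qquad\beta=m_*t,\qquad\delta=[A_{1,1,1}].
$$
These are the classes $\alpha_{12},\alpha_{12}^{(1)},\alpha_{111}$ of \cite{Bis}. The main theorems of \cite{Bis} identify $\CH(\A_{3,\C})$ and $\CH(\M_{3,\C})$ with
\begin{gather*}
R_A=\Z[\la_1,\la_2,\la_3,\alpha,\beta,\delta]/I_{16},\\
R_M=\frac{\Z[\la_1,\la_2,\la_3]}{(252\la_1^2,\ 24\la_2-12\la_1^2,\ 8\la_1\la_2+80\la_1^3,\ 28\la_3+28\la_1^3,\ 2\la_1\la_3+2\la_1^2\la_2+4\la_1^4)},
\end{gather*}
where $I_{16}$ is recalled in Appendix \ref{appendix}. The classes in Mumford's relations are
$$
\mu=\la_1^2-2\la_2,\qquad\nu=\la_2^2-2\la_1\la_3,\qquad\la_3^2.
$$
All classes listed in the next two theorems are torsion, so they have $p$-primary components.

\begin{maintheorem}\label{A}
For every field $k$, sending each generator to the class of the same name defines a surjection $R_A\to\CH(\A_{3,k})$. It is an isomorphism in characteristic zero. In characteristic $p>0$, its kernel is generated by the $p$-primary components of $\mu$, $\nu$, $\la_3^2$ and of the following classes:
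\begin{enumerate}
\item if $p=3$, the class $(\alpha-\la_1^2-\la_2)\delta$;
\item if $p=2$, the seven classes
\begin{gather*}
2(\beta-\la_3),\qquad\alpha(\alpha-\la_2),\\
\la_3(\alpha-\la_2),\quad\la_2(\beta-\la_3),\quad\la_2(\la_1\alpha+\la_3-\delta),\quad\la_3\beta,\quad\la_3(\delta+\la_1\la_2).
\end{gather*}
\end{enumerate}
The map is an isomorphism if and only if $\operatorname{char}k\notin\{2,3,5,7\}$.
\end{maintheorem}

\begin{maintheorem}\label{B}
For every field $k$, the Hodge classes define a surjection $R_M\to\CH(\M_{3,k})$. It is an isomorphism in characteristic zero. In characteristic $p>0$, its kernel is generated by the $p$-primary components of $\mu$, $\nu$, $\la_3^2$ and, if $p=2$, of
$$
2\la_3,\qquad\la_1\la_3,\qquad\la_2\la_3.
$$
The map is an isomorphism if and only if $\operatorname{char}k\notin\{2,3,7\}$. The order of $\la_3$ on $\M_{3,k}$ is $126$ in characteristic $2$, $84$ in characteristic $3$, and $252$ otherwise.
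\end{maintheorem}

The following table lists all of the $p$-primary torsion in characteristic $p$. An entry $a,b,\dots$ stands for $\Z/a\oplus\Z/b\oplus\cdots$, and a dash for the trivial group.
$$
\begin{array}{ll|ccccc}
&&\CH^2&\CH^3&\CH^4&\CH^5&\CH^6\\\hline
\A_3&p=2&8&8,4,2,2&4,4,2,2&4,4&4\\
&p=3&3&9&9&9&9\\
&p=7&-&7&7&7&7\\\hline
\M_3&p=2&8&8,2&-&-&-\\
&p=3&9&3&3&3&-\\
&p=7&7&7,7&7&7&7
\end{array}
$$
The resulting orders of the powers of $\la_3$ on $\A_3$ agree with \cite[Theorem 1.1]{BZ}, which we do not use.

\subsection{Outline of the proof}\

\textit{Step 1} (Section \ref{away}). We show that specialization from characteristic zero is bijective after inverting $p$. The proof is stratum by stratum, and first higher Chow groups control the gluing. This use of higher Chow groups goes back to \cite{Lar,BS}; see also \cite{New}.

\textit{Step 2} (Sections \ref{nonlift} and \ref{odd}). At the prime $p$, Frobenius forces Mumford's relations. We rule out further relations in two ways. In low codimension we count the families of singular curves that fail to lift. In high codimension we compare intersection numbers on a toroidal compactification with the orders of the stabilizers on its boundary. This settles odd characteristic.

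\textit{Step 3} (Section \ref{ind}). In characteristic two the Torelli map is inseparable on the hyperelliptic locus, so even the generators are in question. We find them using quartic hypersurfaces in $\PP(1,1,1,2,2)$. New relations come from the locus of $a$-number at least two.

\textit{Step 4} (Sections \ref{boundary} and \ref{two}). We construct two more numerical invariants from the boundary and complete the computation in characteristic two.

\subsection{Conventions}
We use the Chow groups of \cite{EG,Kre}. A subscript $(p)$ means $\otimes\,\Z_{(p)}$. For a stack $X$ we write $X^{(n)}=[X^n/S_n]$. Projective bundles parametrize lines, and $\Fr$ is the absolute Frobenius. The results of \cite{Bis} that we use are the two presentations above and those in Section \ref{complex}. Some of them were obtained with Macaulay2; no further machine computation is needed here.

\section{Background}

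\subsection{Background on $\A_3$}\label{strata}
The following standard facts hold over $\Z$. A principally polarized abelian variety decomposes uniquely into indecomposable factors, and in dimension at most three these are Jacobians \cite{OU}. This gives stratifications
$$
\A_2=\M_2\sqcup\A_1^{(2)},\qquad\A_3=\Aind\sqcup(\A_1\times\M_2)\sqcup A_{1,1,1},\qquad A_{1,1,1}=\A_1^{(3)}.
$$
The Torelli map $\tau:\M_3\to\Aind$ is finite and flat of degree two. Its codifferential is the multiplication map $\Sym^2H^0(\omega)\to H^0(\omega^2)$. This has corank at most one, and where it degenerates its kernel defines a conic which the curve covers doubly. Thus the ramification divisor of $\tau$ is the smooth stack $\HH_3$ of hyperelliptic curves, and its class is $13\la_1-4\la_1=9\la_1$.

Let $\Ahyp$ be the image of $\HH_3$, and let $\Mnh\subseteq\M_3$ and $\Anh\subseteq\Aind$ be the non-hyperelliptic loci. The global and infinitesimal Torelli theorems give $\Anh\cong\Mnh\times BS_2$. Over $\Z[1/2]$ we have $\HH_3\cong\Ahyp$, but this fails in characteristic two \cite[Theorem 1.2]{Lan}.

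The next lemma is well known.

\begin{lemma}\label{frobenius}
In characteristic $p$, we have $c(\E)c(\E^\vee)=1$ in $\CH(\A_g)_{(p)}$.
\end{lemma}

\begin{proof}
The Hodge filtration of the de Rham bundle has quotients $\E$ and $\E^\vee$. The conjugate filtration has quotients $\Fr^*\E^\vee$ and $\Fr^*\E$. Since $\Fr^*$ multiplies $c_i$ by $p^i$, we get $(p^i-1)c_i(\E\oplus\E^\vee)=0$.
\end{proof}

Put $\Lambda=\Z[\la_1,\la_2,\la_3]/(\mu,\nu,\la_3^2)$. It is spanned by the eight squarefree monomials, and in it
$$
\la_2^2=2\la_1\la_3,\qquad\la_1^2\la_2=4\la_1\la_3,\qquad\la_1\la_2^2=4\la_2\la_3.
$$

\subsection{The rings over $\C$}\label{complex}
We have $R_A\otimes\Q=\Q[\la_1]/(\la_1^4)$ by \cite{vdG}. We also use the following results of \cite{Bis}, all over $\C$.
\begin{enumerate}
\item[(C1)] The kernel of restriction from $\A_3$ to $\Aind$ is $(\alpha,\beta,\delta)$ (proof of Corollary 12.6).
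\item[(C2)] $\CH(\A_1\times\M_2)$ is generated by $t$ and the Hodge classes $\la_1',\la_2'$ of $\M_2$, with relations $12t$, $10\la_1'$ and $2\la_1'^2-24\la_2'$ (Proposition 8.2).
\item[(C3)] $\CH(A_{1,1,1})$ is generated by the $\la_i$ and two classes $d_1,d_2$ of positive degree pulled back from $BS_3$. The class $\alpha-\la_1^2-\la_2$ restricts to $d_1^2+2d_2$ (Propositions 9.7 and 10.2).
\item[(C4)] $\CH(\HH_3)=\Z[h,b,c]/(2c,28h,8h^2-24b)$, where $h,b,c$ have degrees $1,2,3$, and $\la_1=-3h$, $\la_2=b+3h^2$ (end of Section 7; see also \cite{DL}).
\end{enumerate}

\begin{lemma}\label{low}
Put $\ep=\alpha-21\la_2$ and $\gamma=\delta-35\la_1\la_2$. In $R_A$ we have
\begin{gather*}
24\mu=24\ep=12\beta=72\gamma=0,\qquad6\gamma=2\beta+10\la_1\ep,\\
28\la_3+8\gamma+12\la_1\mu=0,\qquad8\la_1(\mu-\ep)=0,\qquad252\la_3=12\la_1\mu.
\end{gather*}
\end{lemma}

\begin{proof}
The relations $r_1$ and $r_2$ of Appendix \ref{appendix} become $24(2\ep-21\mu)$ and $24(13\ep-136\mu)$. The coefficient matrix has determinant one, so $24\mu=24\ep=0$. Next, $r_3=6\gamma-2\beta-10\la_1\ep$ and $r_4+9r_3=12\beta$, whence $72\gamma=0$. Modulo these relations, $r_5$ and $r_6$ are
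$$
12\la_1\mu+28\la_3+6\la_1\ep+6\beta-10\gamma,\qquad8\la_1\mu-224\la_3+4\beta-40\gamma.
$$
The last three assertions follow from $r=r_5+3r_3$, from $r_6+8r-4r_3$, and from $9r$.
\end{proof}

\subsection{Intersection theory in characteristic $p$}

\begin{lemma}\label{wild}
Let $k$ have characteristic $p$.
\begin{enumerate}
\item If $Y\to X$ is a gerbe of quotient stacks over $k$ whose band is locally $\Ga$, then $\CH(X)\to\CH(Y)$ is bijective.
\item If $X$ is a separated Deligne--Mumford stack of finite type over $k$, then $\CH_*(X)_{(p)}$ is generated by the classes of integral closed substacks. In particular it vanishes in negative dimensions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a smooth unipotent group, not necessarily connected, over a field $K\supseteq k$. Embed it in a unitriangular group $U$. Then $U/T$ is an affine space \cite[Theorem 5]{Ros}, and $U/T\to BT$ is a $U$-torsor. So $BT$ has the same Chow groups and higher Chow groups as $\operatorname{Spec}K$. Recall also that $K$ has $p$-cohomological dimension at most one.

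In (1), the gerbe over each point of $X$ is therefore neutral, and so of the form $BT$. Localization and noetherian induction on an approximation of $X$ give the claim.

For (2), excision and noetherian induction reduce us to a gerbe over a field $K$ with finite \'etale band. We must show that its $p$-local Chow groups vanish in positive codimension. We may pass to covers of degree prime to $p$, so we may assume that the absolute Galois group of $K$ is pro-$p$, and hence free. The gerbe is then $BG$ for a finite \'etale group $G$. The number of Sylow $p$-subgroups of $G$ is prime to $p$, so one of them, $T$, is defined over $K$. Now $T$ is unipotent and $BT\to BG$ has degree prime to $p$.
\end{proof}

\section{The Chow rings away from the characteristic}\label{away}

Fix a field $k$ of characteristic exponent $p$. In this section, stacks are quotient stacks of finite type over $\Z_{(p)}$, or over $\Q$ if $p=1$.

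\subsection{Specialization}
Specialization to the prime field \cite[\S20.3]{Ful}, followed by extension of scalars, gives a map
$$
\spe:\CH(X_\Q)\to\CH(X_k).
$$
If $p=1$, only the extension of scalars is needed. The map $\spe$ commutes with flat pullback, proper pushforward and Chern classes, and it is a ring homomorphism when $X$ is smooth.

There is also such a map on the first higher Chow groups $\CH(-,1)$. On the Milnor $K$-theory cycle complex of an approximation, one multiplies by $\{p\}$ and takes the boundary to the special fiber. It has the same compatibilities, and commutes up to sign with the boundary map $\partial$ of the localization sequence; see \cite{Rost} and \cite[Chapter IX]{EKM}. Call a class in $\CH(X_k,1)$ \emph{decomposable} if it is in the image of $k^*\otimes\CH(X_k)$. Decomposable classes extend from open substacks, so $\partial$ kills them.

\begin{definition}
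We say that $X$ \emph{lifts} if $\spe$ is surjective on Chow groups, and \emph{lifts away from $p$} if this holds after inverting $p$. We call $X$ \emph{constant} if, after inverting $p$, the map $\spe$ is bijective on Chow groups and surjective onto $\CH(X_k,1)$ modulo decomposable classes.
\end{definition}

Write $X\sim Y$ if $X$ and $Y$ are joined by a chain of affine bundles. Each of the three properties is invariant under $\sim$. Each holds for a Grassmann bundle over $X$, or for $X\times B\GL_n$, if and only if it holds for $X$.

\begin{lemma}\label{gluing}
Let $i:Z\to X$ be a closed substack with complement $U$.
\begin{enumerate}
\item If $X$ lifts, so does $U$. If $Z$ and $U$ lift, so does $X$. The same holds away from $p$.
\item If $X$ is constant and $Z$ lifts away from $p$, then $U$ is constant.
\item If $Z$ and $U$ are constant, so is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
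Part (1) is excision. For the rest invert $p$. Surjectivity on Chow groups follows from (1).

(2) Let $x\in\CH(X_\Q)$ satisfy $\spe(x)|_U=0$. Then $\spe(x)=i_*\spe(z)$ for some $z$, so $x=i_*z$ and $x|_U=0$. Given $y\in\CH(U_k,1)$, write $\partial y=\spe(z)$. Then $i_*z$ specializes to zero, so it vanishes and $z=\partial y'$. For a suitable sign, $y\pm\spe(y')$ comes from $\CH(X_k,1)$.

(3) Let $\spe(x)=0$. Then $x|_U=0$, so $x=i_*z$, and $\spe(z)$ is in the image of $\partial$. As $U$ is constant, $\spe(z)=\spe(\partial y')$ for some $y'$. Hence $z=\partial y'$ and $x=0$. Given $y\in\CH(X_k,1)$, we may subtract a decomposable class and assume $y|_U=\spe(y')$. Then $\spe(\partial y')=0$, so $\partial y'=0$ and $y'$ extends to $X_\Q$. Subtracting the specialization of this extension leaves a class from $Z_k$.
\end{proof}

Say that proper representable maps $Y_i\to Z$ \emph{cover} $Z$ if, over every point of $Z$ with values in a perfect field containing $k$, the union of their fibers has a zero-cycle of degree one.

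\begin{lemma}\label{cover}
If the $Y_i$ lift and cover $Z$, then $Z$ lifts away from $p$.
\end{lemma}

\begin{proof}
Let $W$ be an integral subvariety of an approximation of $Z_k$. The hypothesis, applied to the perfect closure of $k(W)$, gives a zero-cycle of degree $p^n$ over $k(W)$. Its closure pushes forward to $p^n[W]$.
\end{proof}

\subsection{The strata}
Let $\mathcal P_n$ be the stack of smooth genus-zero curves with a line bundle of degree $n$. It is $B\GL_2$ for $n$ odd and $B\PGL_2\times B\Gm$ for $n$ even. Put $G_n=\Gm^n\rtimes S_n$.

\begin{lemma}\label{classifying}
The stacks $BS_2$, $BS_3$, $\mathcal P_n$, $BG_2$ and $BG_3$ lift and are constant.
\end{lemma}

\begin{proof}
The stack $BS_2$ is open in the stack $[\mathbb A^2/(\Ga\rtimes\Gm)]\sim B\Gm$ of quadratic algebras. The complement is covered by the stack $B\Gm$ of split square-zero extensions. The stack $BS_3$ is open in the stack of binary cubic forms, a vector bundle over $B\GL_2$ \cite{Wood}. The stack $B\PGL_2\times B\Gm$ is the locus of smooth conics in $[\PP^5/\GL_3]$. In these two cases the complement is covered by the stack of forms with a marked singular point, which is a tower of projective and vector bundles over $B\GL_2$ or $B\GL_3$. Lemmas \ref{gluing} and \ref{cover} apply.

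For $G_n$ we use the argument of \cite[\S5]{Lar} and \cite[\S9]{Bis}. If $V$ is the standard representation, then $[\PP(V)/G_n]=[(V\setminus0)/G_n]\times B\Gm$. Counting nonzero coordinates stratifies $[(V\setminus0)/G_2]$ by $BS_2$ and $B\Gm$. It stratifies $[(V\setminus0)/G_3]$ by $BS_3$, $BS_2\times B\Gm$ and $BG_2$.
\end{proof}

\begin{proposition}\label{covers}
The stacks $\HH_3$, $\M_2$, $\A_1\times\M_2$ and $A_{1,1,1}$ lift and are constant.
\end{proposition}

\begin{proof}
For $n\geq0$, let $\mathcal Q_n$ parametrize smooth genus-zero curves with a locally free algebra $\mathcal B$ of rank two such that $\deg(\mathcal B/\OO)=-n$. Such an algebra is given by an equation $y^2+Ry+G=0$ up to translation of $y$, so $\mathcal Q_n\sim\mathcal P_n$. The stacks $\M_2$ and $\HH_3$ are open in $\mathcal Q_3$ and $\mathcal Q_4$.

For $1\leq d\leq n$, let $Y_d$ parametrize an object $\mathcal B'$ of $\mathcal Q_{n-d}$ and an effective divisor $\Delta$ of degree $d$. For $d$ even, $Y_d$ is a projective bundle over $\mathcal Q_{n-d}$. For $d$ odd, it is equivalent to an open substack of a vector bundle over $B\GL_2\times B\Gm$. So $Y_d$ lifts.

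Map $Y_d$ to $\mathcal Q_n$ by $\mathcal B=\OO+\mathcal B'(-\Delta)$. This map is representable, and it is proper by the valuative criterion. Indeed, over a discrete valuation ring, take the closure of $\Delta$ and glue $\mathcal B'$ on the generic fiber to $\mathcal B$ off this closure. The reflexive extension across the remaining points is locally free, since the surface is regular.

Over a perfect field, a reduced singular double cover comes from some $Y_d$ by normalization. A nonreduced one is a split square-zero extension, and comes from $Y_2$. So the $Y_d$ cover the singular locus, which settles $\M_2$ and $\HH_3$.

The stack $\A_1$ is open in the stack $\mathcal W\sim B\Gm$ of all Weierstrass cubics. The complement is covered by the stack $\mathcal N\sim B\Gm$ of cubics $y^2+a_1xy=x^3+a_2x^2$ with marked singular point. Thus the complement of $\A_1\times\M_2$ in $\mathcal W\times\mathcal Q_3$ is covered by $\mathcal N\times\mathcal Q_3$ and the $\mathcal W\times Y_d$. The complement of $A_{1,1,1}$ in $\mathcal W^{(3)}\sim BG_3$ is covered by the $\mathcal N^{(r)}\times\mathcal W^{(3-r)}$ for $r=1,2,3$. These are equivalent to $BG_2\times B\Gm$ or $BG_3$.
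\end{proof}

Let $V$ be the standard bundle on $B\GL_3$, and let $\mathcal F$ be the total space of $\Sym^4V^\vee\otimes\det V$. Then $\Mnh$ is the locus of smooth quartics in $\mathcal F$, and $\E=V^\vee$ there. We use four proper maps to $\mathcal F\setminus0$ taken from \cite{DLFV} and \cite[\S4]{Bis}.
\begin{itemize}
\item For $r=1,2$, the stack $Z_r$ parametrizes $T\in\Hilb^r\PP(V)$ and a nonzero quartic in $I_T^2$.
\item $Z_{13}$ parametrizes a line, a cubic, and an equation of their union.
\item $Z_{22}$ parametrizes a point of $\Hilb^2\PP(\Sym^2V^\vee)$ and an equation of the union of the two conics.
\end{itemize}
For $T$ of length at most two, $H^1(I_T^2(4))=0$ in every characteristic. Also, $\Hilb^2$ of a projective space is a projective bundle over a Grassmannian. So all four stacks are open in towers of Grassmann and vector bundles over $B\GL_3$, and they lift.

\begin{proposition}\label{quartics}
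The stacks $\Mnh$ and $\Anh$ lift and are constant.
\end{proposition}

\begin{proof}
We stratify $\mathcal F\setminus\Mnh$ and cover each stratum by stacks that lift. The first stratum is the zero section $B\GL_3$.

The second consists of the quartics that are not geometrically integral. Over a perfect field, such a quartic comes from $Z_{13}$ if it contains a rational line. Otherwise it is either a Galois-stable pair of conics, which comes from $Z_{22}$, or four distinct lines. Four distinct lines give a zero-cycle of degree four on $Z_{13}$ and one of degree three on $Z_{22}$.

The third consists of the integral quartics of geometric genus zero. It is covered by the stack of birational maps from a smooth genus-zero curve onto a quartic, together with an equation of the image. This is a $\Gm$-torsor over an open substack of a vector bundle over $B\GL_3\times\mathcal P_4$, so it lifts. It is proper over the locus of integral quartics, because a stable genus-zero map with integral image cycle has irreducible domain.

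The remaining singular quartics have one or two singular points, and are covered by $Z_1$ and $Z_2$. This proves the claim for $\Mnh$.

For $\Anh$, multiply everything by $BS_2$. The stack $\mathcal F\times BS_2$ is constant. Multiplying by $BS_2$ preserves lifting, because $BS_2$ is open in a stack equivalent to $B\Gm$.
\end{proof}

\begin{theorem}\label{comparison}
The stacks $\M_3$ and $\A_3$ are constant. The stack $\M_3$ lifts, and so does $\A_3$ if $p\neq2$.
\end{theorem}

\begin{proof}
For $\M_3$, and for $\A_3$ when $p\neq2$, apply Lemma \ref{gluing} to the strata of Section \ref{strata}. If $p=2$, the identity $\tau_*\tau^*=2$ makes the groups of $\Aind$ direct summands of those of $\M_3$ after inverting $2$. The splitting respects $\spe$ and decomposable classes. So $\Aind$ is constant, and Lemma \ref{gluing} applies again.
\end{proof}

Taking $k=\C$ shows that $R_A=\CH(\A_{3,\Q})$ and $R_M=\CH(\M_{3,\Q})$, and that (C1)--(C4) hold over $\Q$. Thus the maps in Theorems \ref{A} and \ref{B} are the specialization maps, and they are bijective after inverting $p$. This proves both theorems in characteristic zero. Whenever $\A_3$ lifts, (C1) and Proposition \ref{covers} also give
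\begin{equation}\label{indring}
\CH(\A_{3,k}^{\mathrm{ind}})=\CH(\A_{3,k})/(\alpha,\beta,\delta).
\end{equation}

\emph{From now on $k$ has characteristic $p>0$, and all Chow groups are tensored with $\Z_{(p)}$.} To prove that a class is nonzero, we may assume that $k$ is algebraically closed.

\section{Cycles that do not lift}\label{nonlift}

Write $K(X)$ for the kernel of $\spe:\CH(X_\Q)\to\CH(X_k)$.

\begin{proposition}\label{count}
Let $k$ be algebraically closed.
\begin{enumerate}
\item If $p=2$ or $3$, then $K^2(\M_3)$ is generated by $\mu$.
\item If $p=2$, then $K^3(\M_3)/\langle\la_1\mu\rangle$ is cyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $X=\widetilde X\setminus B$ and that $\widetilde X$ lifts. Push a class from $B_k$ to $\widetilde X_k$, lift it, and restrict to $X_\Q$. By excision this gives a surjection
\begin{equation}\label{snake}
\operatorname{coker}\bigl(\CH(B_\Q)\to\CH(B_k)\bigr)\twoheadrightarrow K(X)/\operatorname{im}K(\widetilde X),
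\end{equation}
which commutes with Chern classes.

Apply this first to $\HH_3\subseteq\mathcal Q_4$. The group $K(\mathcal Q_4)$ is torsion by Lemma \ref{classifying}. It therefore vanishes in degrees at most two, since $\CH(B\PGL_{2,\C})=\Z[c_2,c_3]/(2c_3)$ \cite{Pan}. The nodes of a curve form an \'etale scheme over any field. So a cycle whose generic point is a cover with a node is pushed forward from some $Y_d$, by normalizing the nodes. The covers with a singular point other than a node form an irreducible locus of codimension two. For $p$ odd it is the locus where the discriminant has a triple root, and for $p=2$ it is the locus where $R,R',G'$ have a common root. Hence $K^1(\HH_3)=0$ and $K^2(\HH_3)$ is cyclic. When $p=2$, this cyclic group contains $\mu=3h^2-2b$, which is not divisible by $2$ by (C4). So $\mu$ generates it.

Next let $\widetilde X$ be the union of the open substacks $\M_3$ and $\mathcal F\setminus0$ in the stack of canonically polarized Gorenstein curves. It is a quotient stack by the tricanonical embedding, and the complement of $\mathcal F\setminus0$ in it is $\HH_3$. In degrees at most three, $\mathcal F\setminus0$ has the Chow groups of $B\GL_3$, and its first higher Chow groups are decomposable. So in these degrees pushforward from $\HH_{3,k}$ to $\widetilde X_k$ is injective, and $K(\widetilde X)$ is the pushforward of $K(\HH_3)$. Its image in $K(\M_3)$ is zero in degree two. For $p=2$ its image in degree three is $\langle\la_1\mu\rangle$.

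Now $B=\widetilde X\setminus\M_3$ is the locus of singular quartics. A cycle whose generic point has exactly one or two nodes comes from $Z_1$ or $Z_2$. Having three nodes is a condition of codimension three, and three times such a cycle comes from $Z_1$. Having more nodes is a condition of codimension at least four. The quartics with a singular point other than a node form an irreducible locus of codimension two. By \eqref{snake}, $K^2(\M_3)$ is cyclic. It contains $\mu$, which is not divisible by $p$ in $R_M$. This proves (1).

For (2), it remains to treat cycles of codimension at most three whose generic point has no node. In characteristic two, a point is singular and not a node exactly when the local equation lies in $(x^2,y^2)$. That is, the curve contains the fiber of the relative Frobenius of the plane through that point. Two such fibers form a complete intersection of type $(2,4)$ and impose eight conditions on quartics. So two such points occur only in codimension four.

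At a single such point, the equation is
$$
(a_0x^2+b_0y^2)+x(a_1x^2+b_1y^2)+y(a_2x^2+b_2y^2)+\text{terms of degree four}.
$$
Together with its partial derivatives it generates $(x^2,y^2)$, unless the $3\times2$ matrix $(a_i,b_i)$ has rank less than two. This also occurs only in codimension four. Hence the singular scheme of the generic quartic of our cycle is a Frobenius fiber, and its image in $\PP(\Fr^*V)$ is a rational point.

The cycle therefore comes from the stack $Z'$ of points of $\PP(\Fr^*V)$ with a quartic containing the corresponding fiber. This is open in a vector bundle over $\PP(\Fr^*V)$. If $\rho$ is the hyperplane class, the source of \eqref{snake} in degree three is thus generated by $\la_1[Z']$ and $\rho[Z']$. By (1), the first maps into $\langle\la_1\mu\rangle$.
\end{proof}

\section{The Chow rings in odd characteristic}\label{odd}

\subsection{The toroidal compactification}\label{toroidal}
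In this subsection $p$ is any prime and $k$ is algebraically closed. Let $\Abar_g$, for $g\leq3$, be the Faltings--Chai compactification for the Voronoi decomposition \cite[Chapter IV]{FC}. It is smooth and proper over $\Z$, its boundary has normal crossings, and the product maps extend to it. Let $D_r\subseteq\Abar_3$ be the locus of torus rank at least $r$, and put $\sigma_r=[D_r]$ for $r=1,2$. Let $\X_g\to\A_g$ be the universal family. Let $\theta$ be the restriction to the diagonal of the rigidified Poincar\'e bundle on $\X_g\times_{\A_g}\X_g$.

The stratum of a cone of rank $r$ is the quotient of a torus torsor over the $r$-fold fiber power of $\X_{3-r}$ by the stabilizer of the cone in $\GL_r(\Z)$. Polarized automorphisms act faithfully on $\ell$-torsion for odd primes $\ell\neq p$. So their number divides $24$ for an elliptic curve and $5760=2^7\cdot45$ for a surface. This gives the following table.
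$$
\begin{array}{l|c|c|c}
\text{stratum}&\text{rank}&\text{order of cone stabilizer}&\text{point stabilizers have order dividing}\\\hline
U_1=D_1\setminus D_2&1&2&11520\\
U_2,\text{ open in }D_2&2&8&192\\
\text{the other of rank two}&2&12&288\\
\text{all others}&3&\text{divides }48&48
\end{array}
$$
The normal bundle of $U_1=[\X_2/\pm1]$ is $\theta^{-1}$. That of $U_2$ is $\theta_1^{-1}\oplus\theta_2^{-1}$, pulled back from the two copies of $\X_1$, with its natural equivariant structure.

Intersection numbers on $\Abar_g$ of classes defined over $\Z$ do not depend on the characteristic. We take the following numerical facts from \cite{vdG} and \cite[Theorem 1.1]{EGH}. Mumford's relations hold. On $\Abar_1$, the boundary is $12t$ and $\deg t=1/24$. On $\Abar_2$, we have $\deg\la_1\la_2=1/5760$, the class $\la_2$ is trivial on the boundary, and $\la_1$ is trivial on the locus of rank two. On $\Abar_3$,
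\begin{equation}\label{numbers}
\deg\la_1\la_2\la_3=\frac1{2903040},\qquad\la_3\sigma_1=\la_3\sigma_2=\la_2\sigma_2=0,\qquad\la_2\sigma_1^4=0.
\end{equation}

\begin{proposition}\label{tautological}
The map $\Lambda_{(p)}/(252\la_3)\to\CH(\A_3)$ is injective.
\end{proposition}

\begin{proof}
The map exists by Lemmas \ref{frobenius} and \ref{low}. By Lemma \ref{wild}(2), every zero-cycle on $D_1$ has degree in $\frac1{11520}\Z_{(p)}$. Since $2903040=252\cdot11520$, extending a class $z$ to a class $\bar z$ on $\Abar_3$ defines a homomorphism
$$
\varphi_6:\CH^6(\A_3)\to\Z_{(p)}/252,\qquad z\mapsto2903040\deg\bar z,
$$
with $\varphi_6(\la_1\la_2\la_3)=1$.

The classes $1,\la_1,\la_2,\la_1\la_2$ have infinite order by Theorem \ref{comparison}. So a homogeneous element of the kernel is $nx\la_3$, with $x$ one of these four classes. Multiplying by the complementary monomial and applying $\varphi_6$ shows that $252$ divides $n$ in $\Z_{(p)}$.
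\end{proof}

\subsection{Computing the Chow rings}

\begin{theorem}\label{oddtheorem}
If $p\geq5$, then $\CH(\A_3)=\Lambda_{(p)}/(252\la_3)$. If $p=3$, then
$$
\CH(\A_3)=\Lambda_{(3)}[\ep]/(9\la_3,\ 3\ep,\ \la_1\ep,\ \la_3\ep,\ \ep^2),\qquad\beta=3\la_3,\qquad\gamma=\la_3.
$$
The kernels in Theorems \ref{A} and \ref{B} are as stated for odd $p$.
\end{theorem}

\begin{proof}
The classes listed in Theorem \ref{A} vanish over $k$. For $\mu,\nu,\la_3^2$ this is Lemma \ref{frobenius}. For $(\alpha-\la_1^2-\la_2)\delta$ it follows from (C3), since $\CH^{>0}(BS_3)=0$ by Lemma \ref{wild}(2). Let $S$ be the quotient of $(R_A)_{(p)}$ by these classes. It surjects onto $\CH(\A_3)$.

If $p\geq5$, Lemma \ref{low} gives $\ep=\beta=\gamma=0$ in $S$. So $S$ is a quotient of $\Lambda_{(p)}/(252\la_3)$, and Proposition \ref{tautological} applies.

If $p=3$, Lemma \ref{low} gives, in $S$,
$$
3\ep=\la_1\ep=\la_2\ep=9\la_3=0,\qquad\gamma=\la_3,\qquad\beta=3\la_3.
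$$
The extra class is $(18\la_2+\ep)(35\la_1\la_2+\la_3)=\la_3\ep$. The relation $r_7$ becomes $-2340\la_1\la_3-2\ep^2$, so $\ep^2=0$. Thus $S$ is a quotient of the displayed ring, which is additively $\Lambda_{(3)}/(9\la_3)\oplus(\Z/3)\ep$. It remains to see that $\ep\neq0$ over $k$. Its pullback to $\M_3$ is $-21\la_2$. By Proposition \ref{count}(1), $\CH^2(\M_3)$ is cyclic of order nine with generator $\la_2$, so this pullback is nonzero.

Finally, $\tau^*:\CH(\Aind)\to\CH(\M_3)$ is injective because $p$ is odd. It is surjective because the $\la_i$ generate the target. So \eqref{indring} gives the kernel in Theorem \ref{B}.
\end{proof}

\section{The Chow ring of $\Aind$ in characteristic two}\label{ind}

Until the final proof of the paper, $p=2$.

\subsection{Weighted quartic threefolds}
Locally $\tau$ is given by an equation $z^2+az+b=0$, whose ramification divisor is $a=0$. We give $\Ahyp$ the scheme structure $a=0$. Then $\tau^{-1}(\Ahyp)=\HH_3$, so $\Ahyp$ is smooth.

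\begin{definition}
Consider graded algebras $\mathcal R$ locally isomorphic to $\OO[x_0,x_1,x_2,y_1,y_2]$, with $\deg x_i=1$ and $\deg y_i=2$. Put $E=\mathcal R_1$ and $P=\mathcal R_2/\Sym^2E$. Equip $\mathcal R$ with a line bundle $N$, an isomorphism $N^2\cong\det E\otimes\det P$, and a section
$$
W=f(y_1,y_2)+y_1Q_1(x)+y_2Q_2(x)+G(x),\qquad f=ry_1^2+uy_1y_2+sy_2^2\neq0,
$$
of $\mathcal R_4\otimes N^{-1}$. Given a zero of $f$, choose coordinates in which it is $(1:0)$. Then $W=y_1F_2+F_4$, where $F_2$ and $F_4$ do not involve $y_1$. They cut out a subscheme $C$ of $\PP(1,1,1,2)$.

Let $\Y$ be the stack of the data $(\mathcal R,N,W)$ for which $C$ is a smooth curve. Let $\Y'\to\Y$ be the finite flat double cover that chooses a zero of $f$.
\end{definition}

On a chart with $s=1$, the cover is $c^2+uc+r=0$. With $z=y_2+cy_1$, the curve is
\begin{equation}\label{curve}
uz=Q_1+cQ_2,\qquad z^2+Q_2z+G=0.
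\end{equation}
For $u\neq0$ it is the plane quartic $F=Q_1^2+uQ_1Q_2+rQ_2^2+u^2G$, which does not depend on $c$. For $u=0$ it is a double cover of a smooth conic. Let $\Y_0\subseteq\Y$ and $\Y_0'\subseteq\Y'$ be the divisors $u=0$.

\begin{lemma}\label{gerbe}
There is a morphism $\Y\to\Aind$ with $\Y'=\Y\times_{\Aind}\M_3$, under which $\E$ pulls back to $E$. It induces an isomorphism $\CH(\Ahyp)\cong\CH(\Y_0)$.
\end{lemma}

\begin{proof}
Where $u\neq0$, the involution $j$ of $\Y'$ over $\Y$ lifts canonically to $C$. This lift extends over $\Y'$, since on our chart it is $(c,z)\mapsto(c+u,z+Q_2)$. At a fixed point it is the hyperelliptic involution. Hence $-j$ acts on the relative Jacobian, and acts trivially on the fibers over fixed points.

The \'etale cover of level-three structures therefore descends to $\Y$. Its map to the fine moduli scheme is invariant, so it descends as well. This gives $\Y\to\Aind$, and a map $\Y'\to\Y\times_{\Aind}\M_3$ of double covers of $\Y$ which is an isomorphism where $u\neq0$.

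By \eqref{curve}, the determinant of $\Sym^2H^0(\omega)\to H^0(\omega^2)$ is $u$ up to a unit. So both double covers have ramification divisor $u=0$. An inclusion of quadratic algebras multiplies the different by its index, so the map is an isomorphism everywhere.

The isomorphism $N^2\cong\det E\otimes\det P$ and adjunction give $\omega_C=\OO_C(1)$. The resulting isomorphism $E\cong\E$ sends $\ell$ to the residue of $u\ell\,\Omega/F$ where $u\neq0$, with $\Omega$ the standard form on the plane. It is invariant, so it descends to $\Y$.

The canonical ring of a family of hyperelliptic curves locally has a presentation
$$
\OO[x_0,x_1,x_2,z]/(Q,\ z^2+Q_2z+G).
$$
Any two presentations are locally isomorphic. The automorphisms of a presentation that induce the identity on the canonical ring are $z\mapsto z+aQ$. Each isomorphism of presentations extends uniquely to $y_1$ and $N$ so as to match the sections $W$. Thus $\Y_0'\to\HH_3$ is a gerbe whose band is locally $\Ga$. It is the base change of $\Y_0\to\Ahyp$ along the flat cover $\HH_3\to\Ahyp$, so Lemma \ref{wild}(1) applies to the latter map.
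\end{proof}

On $\Y_0$, translating the $y_i$ does not change the $Q_i$. So they define a subbundle
$$
\Pi=P^\vee\otimes N=\langle Q_1,Q_2\rangle\subseteq\Sym^2\E.
$$
It has rank two because the double cover \eqref{curve} is separable.

\begin{proposition}\label{generators}
We have $[\Ahyp]=9\la_1$ and $c(\Pi)=(1-9\la_1)(1+10\la_1)$. The ring $\CH(\Aind)$ is generated by the $\la_i$. In particular, $\A_3$ lifts.
\end{proposition}

\begin{proof}
Put $h=[\Ahyp]$. The Artin--Schreier sequence gives $BS_2\sim\operatorname{Spec}k$. So $\CH(\Anh)=\CH(\Mnh)$, which is generated by the $\la_i$ and has $\la_1=0$. Hence $h$ generates $\CH^1(\Aind)$. Pulling back to $\M_3$, where $\la_1$ has infinite order, shows that $h=9\la_1$.

The stack $\Y_0$ is open in a vector bundle over the stack of pairs $(\mathcal R,N)$. The latter is equivalent to a $\Gm$-torsor over $B(\GL_3\times\GL_2\times\Gm)$. So $\CH(\Y_0)$ is generated by the Chern classes of $\E$, $\Pi$ and $N$. The coefficient $u$ is a section of $\det P\otimes N^{-1}$, so
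$$
c_1(P)-c_1(N)=h,\qquad2c_1(N)=\la_1+c_1(P).
$$
Thus $c_1(N)=\la_1+h$ and $c_1(\Pi)=\la_1$.

The hyperelliptic involution $\iota$ acts trivially on the tangent space of $\HH_3$. So the conormal line of $\HH_3$ in $H^0(\omega^2)$ is spanned by $\iota z-z=Q_2$. The codifferential of $\tau$ maps the conormal line of $\Ahyp$ onto this line. Therefore the conormal bundle of $\Ahyp$, a subbundle of $\Sym^2\E$ with first Chern class $-h$, lies in $\Pi$. This gives $c(\Pi)$.

So the $\la_i$ generate $\CH(\Ahyp)$, and by excision they generate $\CH(\Aind)$. The last assertion follows from this, Proposition \ref{covers} and Theorem \ref{comparison}.
\end{proof}

\subsection{Relations from the $a$-number}

\begin{proposition}\label{anumber}
We have $\CH^{\geq3}(\M_2)=0$. On $\Aind$ we have $2\la_3=\la_2\la_3=0$, and on $\M_3$ we also have $\la_1\la_3=0$.
\end{proposition}

\begin{proof}
The $a$-number is the dimension of the intersection of the Lagrangian subbundles $\E$ and $\Fr^*\E^\vee$ of the de Rham bundle. The second is horizontal, and the Kodaira--Spencer map is an isomorphism. So the degeneracy locus $T=\{a\geq2\}$ is smooth of codimension three where $a=2$. By the Lagrangian degeneracy formula \cite{PR}, its class is $q_1q_2-2q_3$ with $q_i=c_i(\E^\vee\oplus\Fr^*\E)$. As in \cite{vdG99}, this gives
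\begin{equation}\label{T}
[T]=5\la_1\la_2-14\la_3.
\end{equation}

For a curve of genus $g$, the $a$-number is the dimension of the space of exact regular differentials. The ratio of two exact differentials is a square, so $a\geq2$ gives a map to $\PP^1$ of degree at most $g-1$. In genus two, $T$ therefore misses $\M_2$, and $\la_1\la_2=0$ there. With Lemma \ref{frobenius}, this proves the first assertion.

In genus three, $T\cap\Aind$ lies in $\Ahyp$. On $y^2+Ry+G=0$, the regular differentials are $q\,dx/R$, where $q$ and $R$ are binary forms of degrees two and four. Such a differential is exact if and only if $qR$ is a square. So $a\leq2$, with equality if and only if $R$ is a square, that is, if and only if $\Pi$ contains a double line.

The double lines are the kernel of the map $\Sym^2\E\to\bigwedge^2\E$ given by $xy\mapsto x\wedge y$. So on $\Y_0$, the locus $T$ is the degeneracy locus of $\Pi\to\bigwedge^2\E$. On a chart this is a generic $3\times2$ matrix, so the degeneracy locus is reduced of codimension two. By Porteous' formula and Proposition \ref{generators},
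$$
[T]=9\la_1\cdot c_2\bigl({\textstyle\bigwedge^2}\E-\Pi\bigr)=9\la_1(\la_2+90\la_1^2)=1629\la_1\la_2\quad\text{on }\Aind.
$$
Since $24\ep=0$, we have $8\la_2=0$ on $\Aind$. As $1629\equiv5\pmod8$, comparison with \eqref{T} gives $2\la_3=0$.

On $\Anh$, the map $\E\to\Fr^*\E$ has kernel of dimension at most one. If $\mathcal K$ is the tautological bundle on the Grassmannian of planes in $\E$, then $c_6(\mathcal K^\vee\otimes\Fr^*\E)=0$. So $c_2(\mathcal K)^3\equiv0\pmod2$. Put $\xi=c_1(\E/\mathcal K)$. Since $\la_1=0$ here, we have $c_2(\mathcal K)=\la_2+\xi^2$ and $\xi c_2(\mathcal K)=\la_3$. Hence
$$
\xi c_2(\mathcal K)^3=\la_3(\la_2^2+\la_2\xi^2+\la_3\xi),
$$
which pushes forward to $\la_2\la_3$. Thus on $\Aind$ the class $\la_2\la_3$ lies in the ideal $(2,\la_1)$. The degree-five part of this ideal is generated by $2\la_2\la_3$. So an odd multiple of $\la_2\la_3$ vanishes, and $\la_2\la_3=0$.

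Finally, on $\HH_3$ the canonical conic maps to a line subbundle of $\bigwedge^2\E$. So $\E$ has an invertible quotient, whose class is a multiple of $\la_1$ by (C4). It follows that $\la_3$ is a multiple of $\la_1\la_2$ on $\HH_3$. Pushing forward to $\M_3$, we find that $9\la_1\la_3$ is a multiple of $\la_1^2\la_2=4\la_1\la_3$. Hence $\la_1\la_3=0$.
\end{proof}

\section{The boundary in characteristic two}\label{boundary}

Assume that $k$ is algebraically closed. We already have $\varphi_6:\CH^6(\A_3)\to\Z/4$. We now construct similar invariants in degrees five and four. As before, $\bar z$ denotes any extension of $z$ to $\Abar_3$.

\begin{proposition}\label{phi5}
The rule $z\mapsto2304\deg(\sigma_1\bar z)$ defines a homomorphism $\varphi_5:\CH^5(\A_3)\to\Z/4$.
\end{proposition}

\begin{proof}
We must show that $\deg(\sigma_1w)\in2^{-6}\Z_{(2)}$ for every $w\in\CH_1(D_1)$. By Lemma \ref{wild}(2) and the table in Section \ref{toroidal}, zero-cycles on $D_2$ have degree in $2^{-6}\Z_{(2)}$. So there is a degree map $\CH_0(U_1)\to\Q/2^{-6}\Z_{(2)}$, and it suffices to show that it kills $\theta\cdot\CH_1(U_1)$.

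Twisting the abelian surface by $\pm1$ identifies $U_1$ with $\X_2\times BS_2$, which has the same Chow groups as $\X_2$. We stratify $\X_2$ into four pieces and treat the one-cycles on each.

On the zero section, $\theta$ is trivial.

Over $\A_1^{(2)}$, consider the points with exactly one nonzero coordinate. Cycles on this piece extend to pushforwards from $\X_1\times\X_1\times BS_2$. There $\theta$ is a square, because on $\X_1$ it is the square of the rigidified bundle $\OO(0)$. The orders of the stabilizers there have $2$-part at most $2^7$. So the degrees lie in $2\cdot2^{-7}\Z_{(2)}$.

The points over $\A_1^{(2)}$ with two nonzero coordinates form $\M_{1,2}^{(2)}$, of dimension four. The equation $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x$ shows that its Chow ring is pulled back from $BG_2$. This pullback factors through $\A_1^{(2)}$, whose $\CH^3$ vanishes by Lemma \ref{wild}(2). So this piece has $\CH_1=0$.

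The last piece $\X_2^\circ$ parametrizes a smooth genus-two curve with a nontrivial line bundle $L$ of degree zero. The system $|\omega^2\otimes L|$ identifies it with the open substack of $Z_1$ where the quartic has a double point at the marking and is resolved by blowing up that point. The Hodge bundle $\E$ of the genus-two curve is the bundle of linear forms vanishing at the marking. So $\CH(\X_2^\circ)$ is generated by $\la_1$, $\la_2$ and the class $\psi$ of the line bundle $V^\vee/\E$.

The tangent cone is a nowhere vanishing section of $\Sym^2\E\otimes(\det\E)^{-1}\otimes(V^\vee/\E)$. Hence $\psi^3=(\la_1^2-4\la_2)\psi$. By Proposition \ref{anumber}, the group $\CH_1(\X_2^\circ)=\CH^4(\X_2^\circ)$ is generated by $\la_2\psi^2$.

Write $\theta=a\psi+b\la_1$ in the Picard group. On a Jacobian $J$, the class $\theta$ is twice the principal polarization, so $a=\pm1$ or $\pm2$. The tangent cone shows that $\psi$ is globally generated on $J\setminus0$, which excludes $a=\pm2$. So $\la_2\theta^2$ also generates $\CH_1(\X_2^\circ)$. The degree of $\theta\cdot\la_2\theta^2$ on $U_1$ is $-\deg\la_2\sigma_1^4$, which is zero by \eqref{numbers}.
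\end{proof}

\begin{proposition}\label{phi4}
The rule $z\mapsto192\deg(\sigma_2\bar z)$ defines a homomorphism $\varphi_4:\CH^4(\A_3)\to\Z/2$.
\end{proposition}

\begin{proof}
We must show that $\deg(\sigma_2w)\in2^{-5}\Z_{(2)}$ for every $w\in\CH_2(D_1)$. By excision, we may assume that $w$ comes from the normalization $\widetilde D_1$ or from $D_2$.

In the first case, $\sigma_2w$ comes from a zero-cycle on the preimage of $D_2$ in $\widetilde D_1$. The stabilizers there fix a branch of the boundary. Over $U_2$ this replaces the group of order eight by one of order four. So the orders of all these stabilizers have $2$-part at most $2^5$.

In the second case, $\sigma_2$ restricts on $U_2$ to $c_2(\theta_1^{-1}\oplus\theta_2^{-1})$. Each $\theta_i$ is canonically the square of a rigidified symmetric line bundle. So this rank-two bundle is a Frobenius pullback, and its $c_2$ is divisible by four. Thus $\sigma_2w$ is four times a zero-cycle on $D_2$, plus a zero-cycle on $D_2\setminus U_2$. Both have degree in $2^{-5}\Z_{(2)}$.
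\end{proof}

We extend $\alpha$, $\beta$ and $\delta$ by pushing forward from $\Abar_1\times\Abar_2$ and $\Abar_1^{(3)}$. On $\Abar_1^3$, the classes $\sigma_1$ and $\sigma_2$ pull back to $12\la_1$ and $144\la_2$. On $\Abar_1\times\Abar_2$, the class $\la_1\la_2$ pulls back numerically to $3t\la_2'+\la_1'\la_2'$. The numbers in Section \ref{toroidal} now give the following values, before reduction modulo $4$ or $2$.
\begin{equation}\label{values}
\begin{gathered}
\begin{array}{c|cccccc}
&\la_1\la_2\la_3&\la_1\la_3\alpha&\la_1\la_2\beta&\la_3\beta&\la_1\la_2\delta&\la_3\delta\\\hline
\varphi_6&1&21&21&0&105&35
\end{array}\\[4pt]
\begin{array}{c|ccccc}
&\la_2\la_3&\la_3\alpha&\la_2\beta&\la_1\la_2\alpha&\la_2\delta\\\hline
\varphi_5&0&0&0&1/5&1
\end{array}\qquad
\begin{array}{c|cccc}
&\la_1\la_3&\la_2\alpha&\la_1\beta&\la_1\delta\\\hline
\varphi_4&0&0&0&1
\end{array}
\end{gathered}
\end{equation}

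\section{The Chow rings in characteristic two}\label{two}

Now $k$ is any field of characteristic two, and the $\varphi_i$ are applied after extending scalars. Put $\eta=3\gamma-5\la_1\ep+5\beta$.

\begin{lemma}\label{products}
In $\CH(\A_3)$ we have $\alpha^2=\la_2\alpha$ and $\alpha\beta=\la_2\beta-2\la_2\delta$. In the quotient of $(R_A)_{(2)}$ by $\mu$, $\nu$, $\la_3^2$ and $\alpha^2-\la_2\alpha$, we have
\begin{equation}\label{orders}
8\ep=4\la_3=4\beta=2\eta=4\la_2\alpha=4\la_2\delta=0,\qquad2\la_1\delta=2\la_1\beta.
\end{equation}
\end{lemma}

\begin{proof}
The fiber product of $m$ with itself is the disjoint union of the diagonal and $\A_1^3$, where the first and second elliptic curves are the two chosen factors. Let $q:\A_1^3\to\A_3$ be the product map and $t_i$ the Hodge classes of the factors. The normal bundle of $m$ is the tensor product of the two dual Hodge bundles. So the excess classes on the two components are $t^2+m^*\la_2$ and $-t_1-t_2$. Since $t^2=0$ by Lemma \ref{frobenius},
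$$
\alpha^2=\la_2\alpha-q_*(t_1+t_2),\qquad\alpha\beta=\la_2\beta-q_*(t_1t_2).
$$
We have $q_*1=6\delta$, so symmetry gives $q_*t_i=2\la_1\delta$ and $q_*(t_1t_2)=2\la_2\delta$. Also $4\la_1\delta=0$ by $r_9$. This proves the two formulas.

The first four relations in \eqref{orders} come from Lemma \ref{low}. They give $8\la_2\alpha=168\la_2^2=336\la_1\la_3=0$. Then $r_7$ reads $62\la_1\beta=6\la_1\delta$, so $2\la_1\beta=2\la_1\delta$. Now $\la_1r_3$ gives $4\la_2\alpha=0$, and $2\la_2r_3$ gives $4\la_2\delta=0$.
\end{proof}

\begin{proposition}\label{top}
The maps
$$
\varphi_6:\CH^6(\A_3)\to\Z/4,\qquad\CH^5(\A_3)\to(\Z/4)^2,\quad z\mapsto(\varphi_6(\la_1z),\varphi_5(z)),
$$
are isomorphisms. The last five classes in Theorem \ref{A}(2) vanish.
\end{proposition}

\begin{proof}
By Proposition \ref{anumber}, $\CH^{\geq5}(\Aind)=0$, and $\CH^{\geq3}(\A_1\times\M_2)$ is spanned by $t\la_2'$. By (C3) and Lemma \ref{wild}(2), the $\la_i$ generate $\CH(A_{1,1,1})$. Moreover $\la_1\la_2=3\la_3$ there. This can be checked on the triple cover $\A_1\times\A_1^{(2)}$, where $t^2=0$, $\la_1'^2=2\la_2'$ and $\la_1'\la_2'=0$.

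By excision, $\CH^5(\A_3)$ is spanned by $\la_2\beta$ and $\la_2\delta$, and $\CH^6(\A_3)$ by $\la_3\delta$. These classes are killed by four. By \eqref{values} they map to bases of the targets, so both maps are isomorphisms. The same table, with $\la_1^2\la_2=4\la_1\la_3$, shows that the five classes map to zero.
\end{proof}

\begin{theorem}\label{twotheorem}
The group $\CH(\A_3)$ is the direct sum of the free $\Z_{(2)}$-module on $1,\la_1,\la_2,\la_1\la_2$ and of cyclic groups with the following generators and orders:
$$
\begin{array}{c|l|l}
\text{degree}&\text{generators}&\text{orders}\\\hline
2&\ep&8\\
3&\la_1\ep,\ \ \la_3,\ \ \beta-\la_3,\ \ \eta&8,4,2,2\\
4&\la_1\la_3,\ \ \la_2\alpha,\ \ \la_1(\beta-\la_3),\ \ \la_1(\delta-\la_3)&4,4,2,2\\
5&\la_2\la_3,\ \ \la_2\delta&4,4\\
6&\la_1\la_2\la_3&4
\end{array}
$$
Moreover
$$
\CH(\M_3)=\Lambda_{(2)}/(8\la_2,\ 2\la_3,\ \la_1\la_3,\ \la_2\la_3).
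$$
The kernels in Theorems \ref{A} and \ref{B} are as stated for $p=2$.
\end{theorem}

\begin{proof}
We first bound the possible relations in degrees four and three. The group $\CH^4(\A_3)$ is spanned by $\la_1\la_3$, $\la_2\alpha$, $\la_1\beta$ and $\la_1\delta$. Suppose that
$$
a\la_1\la_3+b\la_2\alpha+c\la_1\beta+d\la_1\delta=0.
$$
By \eqref{orders} we may take $d\in\{0,1\}$, and then $\varphi_4$ gives $d=0$. Multiplying by $\la_1$ and applying $\varphi_5$ gives $4\mid b$. Multiplying by $\la_2$ and by $\alpha$, and applying $\varphi_6$, gives
$$
a+21c\equiv0,\qquad21a+(21-210)c\equiv0\pmod4.
$$
So $a\equiv c\equiv0$ or $2\pmod4$. The only possible relation beyond \eqref{orders} is thus $2\la_1(\beta-\la_3)$.

In degree three, the torsion is spanned by $\la_3$, $\la_1\ep$, $\beta$ and $\eta$. Suppose that
$$
a\la_3+b\la_1\ep+c\beta+d\eta=0.
$$
Multiplying by $\la_1$ and applying $\varphi_4$ gives $2\mid d$, so the last term vanishes. Multiplying by $\la_2$ and applying $\varphi_5$ gives $4\mid b$. Multiplying by $\la_1$ and using the preceding paragraph gives $a\equiv c\equiv0$ or $2\pmod4$. So every relation beyond \eqref{orders} lies in the span of
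\begin{equation}\label{candidates}
4\la_1\ep\qquad\text{and}\qquad2(\beta-\la_3).
\end{equation}

To decide between these, consider the degree-three part of $(R_A)_{(2)}/(\mu,\alpha,\beta,\delta)$. It is also the degree-three part of $(R_M)_{(2)}/(\mu)$, and equals
$$
L=(\Z/8)\la_1\la_2\oplus(\Z/4)\la_3.
$$
The classes \eqref{candidates} map to $4\la_1\la_2$ and $2\la_3$ in $L$. By Proposition \ref{anumber} and \eqref{indring}, some relation on $\A_3$ maps to $2\la_3$. It can only be $2(\beta-\la_3)$, so this class vanishes.

By Proposition \ref{count}(2), the kernel of $L\to\CH^3(\M_3)$ is cyclic. It contains $2\la_3$, so it does not contain the different element $4\la_1\la_2$ of order two. Hence $4\la_1\ep\neq0$, and so $4\ep\neq0$. This proves the table in degrees at most four. Proposition \ref{top} and Lemma \ref{wild}(2) give the remaining degrees.

All classes listed in Theorem \ref{A} are now known to vanish. Let $S$ be the quotient of $(R_A)_{(2)}$ by them. In $S$ we have $\alpha^2=\la_2\alpha$. The relations $r_{12}$, $r_{10}$, $r_{14}$, $r_{15}$ and $r_{16}$ successively express $\alpha\delta$, $\alpha\beta$, $\beta^2$, $\beta\delta$ and $\delta^2$ as $\Lambda_{(2)}$-linear combinations of $\alpha,\beta,\delta$. So $1,\alpha,\beta,\delta$ span $S$ over $\Lambda_{(2)}$.

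The new relations put $\la_3\alpha$, $\la_2\beta$, $\la_3\beta$ and $\la_3\delta$ in the image of $\Lambda$. They also give $\la_1\la_2\alpha=\la_2\delta-\la_2\la_3$, and multiplying by $\la_1$ gives $\la_1\la_2\delta=\la_1\la_2\la_3$. Therefore $S$ is spanned by the classes in the statement. By \eqref{orders} and $2(\beta-\la_3)=0$, the stated orders kill them in $S$. Hence $S\cong\CH(\A_3)$.

By Proposition \ref{anumber}, $\CH(\M_3)$ is a quotient of the displayed ring. That ring is $\Z/8$ in degree two, $L/\langle2\la_3\rangle$ in degree three, and zero above. We have seen that $4\la_1\la_2\neq0$ on $\M_3$, which settles degree two. If the cyclic kernel of $L\to\CH^3(\M_3)$ were larger than $\langle2\la_3\rangle$, it would contain $\la_3$ or $\la_3+4\la_1\la_2$. Then $\la_3$ would vanish on $\Mnh$. But
$$
\CH(\Mnh)=\CH(\Anh)=\CH(\A_3)/(\la_1,\alpha,\beta,\delta),
$$
and the table shows that $\la_3$ has order two in this ring.
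\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Surjectivity is Theorem \ref{comparison} and Proposition \ref{generators}. The kernels are $p$-primary torsion by Theorem \ref{comparison}. So they are determined by their localizations at $p$, which are given by Theorems \ref{oddtheorem} and \ref{twotheorem}. These theorems and \eqref{indring} also give the table in the introduction and the orders of $\la_3$.

It remains to see when the kernels vanish. For $p\geq11$, Lemma \ref{low} and $r_9$ give $(R_A)_{(p)}=\Z_{(p)}[\la_1]/(\la_1^4)$. For $p\nmid42$, we have $(R_M)_{(p)}=\Z_{(p)}[\la_1]/(\la_1^2)$. These rings are torsion-free, so the kernels are zero.

Conversely, $R_A$ and $R_M$ surject onto $\mathbb F_p[\la_2]$ for $p=2,3$, and onto $\mathbb F_7[\la_3]$. By (C2), $R_A$ surjects onto $\mathbb F_5[\la_1]$. In characteristic $p$ the $p$-local Chow groups vanish above degree six by Lemma \ref{wild}(2), so in these cases the kernels are nonzero.
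\end{proof}

\appendix

\section{Relations for $\A_3$ over $\C$}\label{appendix}

Put $\kappa=\alpha-\la_2-180\la_1^2$ and $\zeta=(5562\la_1^2+30\la_2-54\alpha)\alpha+972\la_1\beta$. By \cite[Appendix B]{Bis}, the ideal $I_{16}$ is generated by the following classes.
{\allowdisplaybreaks
\begin{align*}
r_1&=48\alpha-504\la_1^2,\\
r_2&=312\alpha-3264\la_1^2-24\la_2,\\
r_3&=-10\la_1\alpha-2\beta+6\delta,\\
r_4&=90\la_1\alpha+30\beta-54\delta,\\
r_5&=15372\la_1^3+224\la_1\la_2+28\la_3+1062\la_1\alpha+798\beta-1522\delta,\\
r_6&=44576\la_1^3+448\la_1\la_2-224\la_3+1024\beta-2560\delta,\\
r_7&=-2\kappa\alpha+62\la_1\beta-6\la_1\delta,\\
r_8&=-18\la_1\la_3-162\la_1^2\la_2-14580\la_1^4-(21330\la_1^2+132\la_2-36\alpha)\alpha-4158\la_1\beta,\\
r_9&=12\la_1\delta,\\
r_{10}&=(12150\la_1^3+63\la_1\la_2-\la_3-63\la_1\alpha)\alpha+(2070\la_1^2+3\alpha-2\la_2)\beta-2\alpha\delta,\\
r_{11}&=24\la_2\delta,\\
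r_{12}&=3(\alpha-\la_1^2-\la_2)\delta,\\
r_{13}&=(2070\la_1^2+3\alpha-2\la_2)\kappa\alpha+(-62370\la_1^3+135\la_1\la_2-\la_3-171\la_1\alpha)\beta\\*
&\qquad-(8\la_1^3+11\la_1\la_2+33\la_3)\delta-\la_2\zeta,\\
r_{14}&=\beta^2+36\la_1\alpha\beta-\kappa\alpha^2-(6\la_1^3+9\la_1\la_2+9\la_3)\delta-\la_2\zeta,\\
r_{15}&=(\beta-\la_1\alpha-3\la_3+3\la_1\la_2)\delta,\\
r_{16}&=\delta^2-(\la_3-\la_1\la_2)\delta-\la_2\zeta.
\end{align*}}

\end{document}
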